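\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\EX}{\mathbb E}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\piv}{piv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Distance Oracles for Vertex-Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
A network that guards against failures often connects two nodes by $p$ vertex-disjoint paths, and pays for their total length. This \emph{multipath distance} violates the triangle inequality, so the theory of approximate distance oracles does not apply to it. We show that it nevertheless has essentially the same tradeoff between size and stretch as ordinary distance.

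For all $k$ and $p$ we construct a multipath distance oracle with stretch $2k-1$, size $O(k^2p^{1-1/k}n^{1+1/k}\log n)$ and query time $O(k\log n)$, which can be split evenly into vertex labels. To our knowledge it is the first such oracle with bounded stretch, subquadratic size and sublinear query time. Its size is optimal up to polylogarithmic factors when $k=\log n$ and, assuming the girth conjecture, when $p$ is constant. We also give a black-box conversion from any ordinary distance oracle to a multipath oracle, losing a factor of $1+\veps$ in the stretch.

The same method yields subgraphs with $O(kp^{1-1/k}n^{1+1/k})$ edges that preserve the cost of every flow of value at most $p$ within a factor of $2k-1$, for all integer capacities at once. For fixed $k$ this is tight in both $n$ and $p$ under the girth conjecture. With stretch $O(\log n)$ we need only $O(pn)$ edges.
\end{abstract}
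\end{titlepage}

\section{Introduction}

Fix a simple undirected graph $G=(V,E)$ on $n$ vertices, with lengths $\ell:E\to\mathbb R_{\ge0}$. The \emph{$p$-multipath distance} $\delta^p_G(u,v)$ is the least total length of $p$ distinct, internally vertex-disjoint paths between $u$ and $v$. It is $\infty$ if there are no such paths, and $0$ if $u=v$. Thus $\delta^1_G$ is the usual distance, and $\delta^2_G(u,v)$ is the length of a shortest simple cycle through $u$ and $v$. An \emph{oracle} with \emph{stretch} $\alpha$ is a data structure that, given $u$ and $v$, returns an estimate satisfying
\begin{equation}\label{eq:defn}
 \delta^p_G(u,v)\le\tilde\delta(u,v)\le\alpha\cdot\delta^p_G(u,v).
\end{equation}
It is a \emph{labeling scheme} if it is divided into one label per vertex and a query reads only the labels of $u$ and $v$. A subgraph $H$ is a \emph{$p$-multipath $\alpha$-spanner} if $\tilde\delta=\delta^p_H$ satisfies~\eqref{eq:defn}. We measure the size of a spanner in edges, and that of an oracle in words, each holding a vertex name or a sum of lengths. The parameters $k$ and $p$ are always integers between $1$ and $n$, and $0<\veps\le1$.

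The case $p=1$ is well understood. There are $(2k-1)$-spanners of size $O(n^{1+1/k})$~\cite{ADDJS93}. Thorup and Zwick~\cite{TZ05} gave oracles with the same stretch, size $O(kn^{1+1/k})$ and query time $O(k)$, and Chechik~\cite{Che15} improved these bounds to $O(n^{1+1/k})$ and $O(1)$. The exponent is optimal under the \emph{girth conjecture} of Erd\H{o}s, which says that there are $n$-vertex graphs with girth at least $2k+2$ and $\Omega(n^{1+1/k})$ edges.

For $p>1$, exact algorithms have been studied for a single source~\cite{ST84,BDG21}, and approximations for all pairs were introduced by Gavoille, Godfroy, and Viennot~\cite{GGV10,GGV11} as a step towards compact multipath routing. They first treated edge-disjoint paths, obtaining spanners with stretch $p(2k-1)$ and size $O(pn^{1+1/k})$, and then vertex-disjoint paths, with stretch $kp\cdot O(1+p/k)^{2k-1}$ and size $\tilde O(p^2n^{1+1/k})$. Chechik, Godfroy, and Peleg~\cite{CGP12} brought the stretch down to $2k-1$, with a size overhead polynomial in $p$ and $k$. More recently, the analysis of fault-tolerant spanners by Chekuri, Jain, Mahabadi, and Vakilian~\cite{CJMV25} implies stretch $O(k)$ with size $\tilde O((kp)^{1-1/k}n^{1+1/k})$.

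Much less is known about oracles. The edge-disjoint distance is a metric, so the Thorup--Zwick oracle applies to it directly. The vertex-disjoint distance is not a metric even approximately: if two triangles share only a vertex $z$, and $u$ and $v$ lie on different sides of $z$, then $\delta^2(u,z)$ and $\delta^2(z,v)$ are finite while $\delta^2(u,v)=\infty$. Gavoille et al.~\cite{GGV11} single out this failure as the obstacle to using pivots, on which the Thorup--Zwick oracle is built. Oracles for distances under vertex failures~\cite{DGR21,Long26} measure a different quantity. For example, take a path $v_0,\dots,v_m$ of zero-length edges and add all edges $v_{i-1}v_{i+1}$ with length $1$. After any one failure all distances are at most $1$, yet $\delta^2(v_0,v_m)=m-1$.

The closest earlier oracles ignore lengths. Izsak and Nutov~\cite{IN12} decide whether $p$ disjoint paths exist using $O(pn\log n)$ words. Pettie, Saranurak, and Yin~\cite{PSY22} reduced the query time to $O(\log n)$ and proved that $\Omega(pn)$ bits are necessary. To estimate the length of the paths, the only general options we know of are to tabulate all pairs, or to store a spanner and compute a minimum-cost flow for every query. This leaves the question of whether the Thorup--Zwick tradeoff extends to vertex-disjoint paths, which we answer affirmatively.

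\subsection{Results and Techniques}

\paragraph{Oracles and labels.}
Our main theorem gives the classical stretch for every number of paths.

\begin{theorem}\label{thm:oracle}
The $p$-multipath distance of every graph has a labeling scheme with stretch $2k-1$, query time $O(k\log n)$, and labels of size $O(k^2p^{1-1/k}n^{1/k}\log n)$. The labels are correct for all pairs and can be constructed in expected polynomial time.
\end{theorem}

For $k=\lceil\log_2 n\rceil$ the total size is $\tilde O(pn)$. Up to polylogarithmic factors, an $O(\log n)$-approximation of the length therefore takes no more space than deciding whether the paths exist.

If we allow a factor of $1+\veps$, we can start from any ordinary oracle. This also covers directed graphs, where one approximates the \emph{roundtrip} distance $\delta^p(u,v)+\delta^p(v,u)$.

\begin{theorem}\label{thm:conversion}
Suppose that every weighted undirected graph on $m$ vertices has a distance oracle with stretch $\alpha$, size $S(m)\ge m$ and query time $Q(m)$, where $S$ and $Q$ are nondecreasing. Let $q=\min\{n,\lceil 32p/\veps\rceil\}$. Then the $p$-multipath distance of every undirected graph, and the roundtrip $p$-multipath distance of every directed graph, has an oracle with stretch $(1+\veps)\alpha$, size $O(q^2\log n\cdot S(4n/q))$ and query time $O(\log n\cdot Q(n))$.
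\end{theorem}

Both theorems rest on the fact that the triangle inequality can fail only through a few vertices. For instance, if $r_1+r_2<\delta^p(s,t)$, then at most $p-1$ vertices $z$ have both $\delta^p(s,z)\le r_1$ and $\delta^p(z,t)\le r_2$. To prove statements of this kind we draw a dual solution of the minimum-cost flow problem as a family of intervals on a line. This one drawing gives lower bounds on the multipath distance of \emph{every} pair, and at each relevant point of the line fewer than $p$ intervals overlap.

We then treat the exceptional vertices as faults, and remove them with the oversampling technique of Dinitz and Krauthgamer~\cite{DK11}: discard all but about a $1/p$ fraction of the vertices, run an ordinary construction on the rest, and repeat. Similar samples are used for vertex connectivity in~\cite{CK12,IN12,PSY22}, where a sample must miss one small cut. In our setting the dual solution can involve almost every vertex, so no sample misses all of it. It turns out to be enough to miss most of it, or to miss it at $2k-2$ well-chosen points.

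\paragraph{Spanners.}
The same drawing gives a short analysis of a greedy spanner. A \emph{linkage} between sets $X,Y\subseteq V$ of equal size is a family of $|X|$ vertex-disjoint paths from $X$ to $Y$, in any pairing; a path may consist of a single vertex.

\begin{theorem}\label{thm:spanner}
A deterministic polynomial-time algorithm finds in every graph
\begin{enumerate}
\item a $p$-multipath $(2k-1)$-spanner of size $O(kp^{1-1/k}n^{1+1/k})$, and
\item a $p$-multipath $(1+\veps)(2k-1)$-spanner of size $O((p/\veps)^{1-1/k}n^{1+1/k})$.
\end{enumerate}
Each of these subgraphs has the same stretch for every smaller number of paths, for edge-disjoint paths, and for shortest linkages between any two sets of size at most $p$.
\end{theorem}

The stretch $2k-1$ itself is due to~\cite{CGP12}. The point of Theorem~\ref{thm:spanner} is its size. For linkages and fixed $k$, the size is optimal in both $n$ and $p$ under the girth conjecture. In the second part the overhead does not grow with $k$, so we get stretch $O(\log n)$ with $O(pn)$ edges. The graph $K_{p,n-p}$ needs $p(n-p)$ edges for any finite stretch.

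\section{Disjoint Paths on a Line}\label{sec:line}

It is convenient to work with capacities and directions. A \emph{network} $N$ is a directed multigraph with arc lengths $\ell_e\ge0$ and a positive integer capacity $c_x$ for every \emph{element} $x$, meaning every vertex and every arc. A \emph{$p$-flow} from $u$ to $v\ne u$ is a list of $p$ simple $u$--$v$ paths in which each element $x\notin\{u,v\}$ appears at most $c_x$ times. We write $\delta_N(u,v)$ for the least total length of a $p$-flow ($\infty$ if there is none), and set $\delta_N(u,u)=0$.

An undirected edge is represented by two opposite arcs. This does not change the optimum, since flow on opposite arcs can be cancelled. Unit capacities then give $\delta^p_G$, and raising the vertex capacities to $p$ gives edge-disjoint paths. We write $|A|$ for the length of a set $A\subseteq\mathbb R$.

\subsection{Layouts}

\begin{definition}\label{def:layout}
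A \emph{layout} of $N$ for distinct vertices $s,t$ assigns a closed interval $I_v=[a_v,b_v]$, with $a_v\le b_v$, to each vertex $v$, so that $I_s=\{0\}$ and $I_t=\{D\}$ for some $D\ge0$. An arc $e=(u,v)$ receives the interval $I_e=[b_u+\ell_e,a_v]$ if $b_u+\ell_e<a_v$, and $I_e=\emptyset$ otherwise. We define
\[
 \lambda(\theta)=\sum_{x:\,\theta\in I_x}c_x,\qquad
 U=\{\theta\in(0,D):\lambda(\theta)<p\},\qquad
 \mu(A)=\int_{A\cap U}(p-\lambda(\theta))\,d\theta .
\]
Finally, $\gap(u,v)$ is the open interval $(b_u,a_v)$, which is empty if $a_v\le b_u$.
\end{definition}

Since the intervals $I_x$ are closed, $U$ is a finite union of open intervals. We will repeatedly use that \emph{each point of $U$ lies in the intervals of at most $p-1$ elements, and these do not include $s$ or $t$}.

\begin{lemma}\label{lem:strong}
For every finite $M\le\delta_N(s,t)$ there is a layout for $s,t$ with $\mu(U)\ge M$.
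\end{lemma}
\begin{proof}
If $M\le0$ any layout will do, so let $M>0$. Split each vertex $v\ne s,t$ into an arc $(v^-,v^+)$ of length $0$ and capacity $c_v$, put $s^\pm=s$ and $t^\pm=t$, and replace each arc $(u,v)$ by $(u^+,v^-)$. By flow integrality, $\delta_N(s,t)$ is the minimum cost of an $s$--$t$ flow of value $p$ in the split graph. By linear programming duality it equals the supremum, over potentials $\pi$ on the split graph, of
\begin{equation}\label{eq:dual}
 p\,(\pi(t)-\pi(s))-\sum_{e=(y,z)}c_e\max\{0,\ \pi(z)-\pi(y)-\ell_e\},
\end{equation}
and the supremum is attained if it is finite. Choose $\pi$ with $\pi(s)=0$ for which~\eqref{eq:dual} is at least $M$. Then $D=\pi(t)$ is positive.

If $\pi(v^+)<\pi(v^-)$ for some $v$, raise $\pi(v^+)$ to $\pi(v^-)$. The term of the only arc entering $v^+$ remains $0$, and the terms of the arcs leaving $v^+$ do not increase. So we may set $a_v=\pi(v^-)$ and $b_v=\pi(v^+)$ and obtain a layout. Expression~\eqref{eq:dual} now equals $pD-\sum_xc_x|I_x|$, which is at most $\int_0^D(p-\lambda(\theta))\,d\theta\le\mu(U)$.
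\end{proof}

The next two lemmas hold for every layout.

\begin{lemma}\label{lem:cover}
Let $z_0,\dots,z_m$ be any sequence of vertices. Every point of $\gap(z_0,z_m)$ lies in $I_{z_j}$ for some $0<j<m$, or in $\gap(z_{j-1},z_j)$ for some $0<j\le m$. Moreover, $|\gap(u,v)\setminus I_e|\le\ell_e$ for every arc $e=(u,v)$ of $N$.
\end{lemma}
\begin{proof}
Given $b_{z_0}<\theta<a_{z_m}$, let $j\ge1$ be the first index with $b_{z_j}\ge\theta$. If $a_{z_j}\le\theta$, then $j<m$ and $\theta\in I_{z_j}$. Otherwise $\theta\in\gap(z_{j-1},z_j)$. The second claim holds because $\gap(u,v)\setminus I_e\subseteq(b_u,b_u+\ell_e)$.
\end{proof}

Although a layout is chosen for one pair, it bounds the distance of every pair. We prove this in a form that allows extra arcs, which we will need for spanners.

\begin{lemma}\label{lem:weak}
Fix a layout of $N$ and $\alpha\ge1$. Let $N'$ be obtained from $N$ by adding arcs, each added arc $e=(y,z)$ satisfying $|U\cap\gap(y,z)|\le\alpha\ell_e$. Then $\alpha\cdot\delta_{N'}(u,v)\ge\mu(\gap(u,v))$ for all $u,v$. In particular,
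\begin{equation}\label{eq:weak}
 \delta_N(u,v)\ge\mu(\gap(u,v))\qquad\text{for all vertices }u,v.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $u\ne v$ and that $N'$ has a $p$-flow $P_1,\dots,P_p$ from $u$ to $v$. Say that $P_i$ \emph{pays} for a point $\theta\in U\cap\gap(u,v)$ if $\theta$ is not in the interval of any internal vertex or any original arc of $P_i$. By Lemma~\ref{lem:cover}, such a point lies in $\gap(y,z)\setminus I_e$ for an original arc $e=(y,z)$ of $P_i$, or in $U\cap\gap(y,z)$ for an added one. So the points that $P_i$ pays for have total length at most $\alpha\ell(P_i)$.

On the other hand, the capacities ensure that at most $\lambda(\theta)$ of the paths do not pay for $\theta$. Integrating over $U\cap\gap(u,v)$ gives $\sum_i\alpha\ell(P_i)\ge\mu(\gap(u,v))$.
\end{proof}

\subsection{A Triangle Inequality with Exceptions}

To avoid any loss in the stretch, we will inspect a layout at only a few points. The following lemma selects them.

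\begin{lemma}\label{lem:points}
Let $W$ be a finite union of bounded open intervals, and let $\rho$ be a measure with a bounded density that vanishes outside $W$. If $r_1,\dots,r_h\ge0$ and $\rho(W)>\sum_jr_j$, then there are points $\theta_1<\dots<\theta_h$ in $W$ such that $\rho((-\infty,\theta_1))>r_1$ and $\rho((\theta_{j-1},\theta_j))>r_j$ for $2\le j\le h$.
\end{lemma}
\begin{proof}
The function $\Phi(\theta)=\rho((-\infty,\theta))$ rises continuously from $0$ to $\rho(W)$, and takes only finitely many values outside $W$. Choose $\sigma>0$ with $h\sigma+\sum_jr_j<\rho(W)$ so that none of the $h$ numbers $r_1+\dots+r_j+j\sigma$ is one of these values. Let $\theta_j$ be a point at which $\Phi$ equals the $j$th number.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $r_1,\dots,r_h\ge0$ satisfy $\sum_jr_j<\delta_N(s,t)$. Then there is a set $F$ of at most $(h-1)(p-1)$ vertices, not containing $s$ or $t$, that meets every sequence $s=z_0,z_1,\dots,z_h=t$ in which $\delta_N(z_{j-1},z_j)\le r_j$ for all $j$.
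\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strong} there is a layout with $\mu(U)>\sum_jr_j$. Apply Lemma~\ref{lem:points} to $\mu$ and $U$, and put $\theta_0=0$. Let $F$ consist of the vertices whose intervals contain one of $\theta_1,\dots,\theta_{h-1}$. These points are in $U$, so $F$ has the claimed size and excludes $s$ and $t$.

Suppose that a sequence as in the statement avoids $F$. We have $b_{z_0}\le\theta_0$. Assume inductively that $b_{z_{j-1}}\le\theta_{j-1}$. If $a_{z_j}\ge\theta_j$, then $\gap(z_{j-1},z_j)$ contains $(\theta_{j-1},\theta_j)$, and~\eqref{eq:weak} gives $\delta_N(z_{j-1},z_j)>r_j$. Hence $a_{z_j}<\theta_j$. When $j<h$ we also know that $\theta_j\notin I_{z_j}$, so $b_{z_j}<\theta_j$ and the induction continues. At $j=h$ we reach $D=a_t<\theta_h$, which contradicts $\theta_h\in U$.
\end{proof}

\section{Distance Oracles}\label{sec:oracles}

In this section we fix a network on $n\ge2$ vertices and write $\delta=\delta_N$. Nothing will depend on the capacities being $1$. All values of $\delta$ can be computed in advance by minimum-cost flows.

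Both constructions use the same samples. Given an integer $q_0$, let $q=\min\{n,q_0\}$. A \emph{coloring} is a uniformly random partition of $V$ into $q$ numbered classes whose sizes differ by at most one. Its \emph{samples} are the unions of one or two classes, and $T(u,v)$ denotes the union of the classes of $u$ and $v$. There are at most $q^2$ samples, each vertex belongs to $q$ of them, and each has at most $2\lceil n/q\rceil\le4n/q$ vertices. The two colors identify $T(u,v)$ in constant time; affine planes serve this purpose in~\cite{PSY22}.

For distinct vertices $u,v,z$ we have
\begin{equation}\label{eq:sample}
 \Pr[z\in T(u,v)]\le4/q_0 .
\end{equation}
Indeed, if $q=n$ then $T(u,v)=\{u,v\}$. Otherwise, by symmetry, the probability is $(\tau-2)/(n-2)\le\tau/n\le4/q_0$, where $\tau$ is the expected size of $T(u,v)$.

\subsection{A General Conversion}

For $T\subseteq V$ and $u,v\in T$, let $d_T(u,v)$ be the minimum of $\sum_j\delta(z_{j-1},z_j)$ over all sequences of vertices of $T$ that lead from $u$ to $v$. Note that $\delta$ is still measured in the whole network; the sample restricts only the vertices at which we may stop. The function $d_T$ obeys the triangle inequality, and $d_T\le\delta$. For a random sample, little is lost in this inequality.

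\begin{lemma}\label{lem:metric}
Let $q_0=\lceil32p/\veps\rceil$ and $s\ne t$. With probability at least $3/4$, the sample $T=T(s,t)$ satisfies $(1+\veps)\,d_T(s,t)\ge\delta(s,t)$.
\end{lemma}
\begin{proof}
Let $L$ be the largest finite value of $\delta$. Put $M=\delta(s,t)$ if this is finite, and $M=2nL+1$ otherwise. Fix a layout with $\mu(U)\ge M$, and let $Z$ be the union of the intervals $I_z$ over $z\in T\setminus\{s,t\}$.

A point of $U$ lies in at most $p-1$ vertex intervals, so by~\eqref{eq:sample} it belongs to $Z$ with probability at most $4(p-1)/q_0\le\veps/8$. Thus $\EX[\mu(Z)]\le\frac\veps8\mu(U)$, and by Markov's inequality $\mu(Z)\le\frac\veps2\mu(U)$ with probability at least $3/4$.

Suppose this holds, and consider any sequence $z_0,\dots,z_m$ in $T$ from $s$ to $t$. By Lemma~\ref{lem:cover} its gaps cover $U\setminus Z$, so~\eqref{eq:weak} gives
\[
 \sum_j\delta(z_{j-1},z_j)\ \ge\ \mu(U\setminus Z)\ \ge\ (1-\veps/2)M\ \ge\ \frac{M}{1+\veps}.
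\]
This finishes the finite case. In the infinite case it shows that $d_T(s,t)>nL$. Every finite value of $d_T$ is at most $(n-1)L$, so $d_T(s,t)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conversion}]
It suffices to treat roundtrip distances, since in an undirected graph these are just twice the distances. Draw $R=\lceil3\log_2n\rceil$ independent colorings, with $q_0$ as in Lemma~\ref{lem:metric}. For each sample $T$, the function $d_T(u,v)+d_T(v,u)$ is symmetric and obeys the triangle inequality. It is therefore the distance function of a weighted undirected graph on $T$, and we store the given oracle for this graph.

On query $u,v$ we ask the oracle of $T(u,v)$ in each coloring, and return $1+\veps$ times the largest answer. The size and query time are as claimed; this includes $O(nR)$ words for the color of each vertex and its position in its class.

Because $d_T\le\delta$, the output never exceeds $(1+\veps)\alpha(\delta(u,v)+\delta(v,u))$. In each coloring, the conclusion of Lemma~\ref{lem:metric} holds for both $(u,v)$ and $(v,u)$ with probability at least $1/2$. If this happens even once, the output is at least $\delta(u,v)+\delta(v,u)$. So a given pair fails with probability at most $2^{-R}\le n^{-3}$, and with probability at least $1-1/n$ no pair fails. We can check this in polynomial time, and draw the colorings again if necessary.
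\end{proof}

\begin{corollary}\label{cor:chechik}
The $p$-multipath distance of every graph has an oracle with stretch $(1+\veps)(2k-1)$, size $O((p/\veps)^{1-1/k}n^{1+1/k}\log n)$ and query time $O(\log n)$.
\end{corollary}
\begin{proof}
Use the oracle of Chechik~\cite{Che15}, which has $\alpha=2k-1$, $S(m)=O(m^{1+1/k})$ and $Q(m)=O(1)$, after contracting zero-length edges and separating connected components.
\end{proof}

\subsection{Stretch $2k-1$}

We now remove the factor $1+\veps$. Assume that the graph is undirected, so that $\delta$ is symmetric, and let $h=2k-1$.

Lemma~\ref{lem:triangle} applies to sequences with few steps and a known bound on each step, so we replace sums by maxima. For $T\subseteq V$ and $u,v\in T$, let $\beta_i(u,v)$ be the minimum of $\max_j\delta(z_{j-1},z_j)$ over all sequences $u=z_0,\dots,z_i=v$ in $T$, with repetitions allowed. We set $\beta_0(u,u)=0$, and $\beta_0(u,v)=\infty$ for $u\ne v$. Then $\beta_i$ is symmetric and nonincreasing in $i$, we have $\beta_1=\delta$, and
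\begin{equation}\label{eq:concat}
 \beta_{i+j}(u,v)\le\max\{\beta_i(u,z),\beta_j(z,v)\}\qquad\text{for all }z\in T.
\end{equation}
These properties suffice to run the construction of Thorup and Zwick~\cite{TZ05}, with a different function at each level. (A hop-bounded version of their construction also appears in~\cite{CLPR10}.)

\begin{lemma}\label{lem:TZ}
Let $\gamma\ge1$, and let $T$ have at most $4\gamma^k$ vertices. One can assign random labels to $T$, each with at most $4k\gamma$ entries in expectation, so that the labels of any $u,v\in T$ yield in time $O(k)$ a number $\hat\beta$ that always satisfies $\beta_h(u,v)\le\hat\beta\le\delta(u,v)$.
\end{lemma}
\begin{proof}
Let $A_0=T$ and $A_k=\emptyset$. For $0<i<k$, obtain $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $1/\gamma$. For $v\in T$ and $0\le i<k$, sort $A_i$ by $\beta_{i+1}(v,\cdot)$, breaking ties by name. Let $\piv_i(v)$ be the first vertex in this order that belongs to $A_{i+1}$, and let $B_i(v)$ be the prefix of the order up to and including $\piv_i(v)$. If $A_{i+1}$ is empty, let $B_i(v)=A_i$.

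The label of $v$ holds its name, its pivots, and an entry $(z,\beta_{i+1}(v,z))$ for every $i$ and $z\in B_i(v)$. The entries are kept in hash tables with linear size and constant lookup time~\cite{FKS84}. For $i<k-1$, the size of $B_i(v)$ given $A_i$ is dominated by a geometric random variable with mean $\gamma$. The expected size of $B_{k-1}(v)=A_{k-1}$ is at most $4\gamma$. This proves the size bound. Queries are answered by Algorithm~\ref{alg:query}.

\medskip
\begin{algorithm}[H]
\caption{Query within one sample.}\label{alg:query}
$i\leftarrow0$, \ $z\leftarrow u$, \ $x\leftarrow0$\;
\While{$z\notin B_i(v)$}{
 $z\leftarrow\piv_i(v)$, \ $x\leftarrow\beta_{i+1}(v,z)$\;
 exchange $u$ and $v$, and increase $i$ by one\;
}
\Return $\hat\beta=\max\{x,\beta_{i+1}(v,z)\}$\;
\end{algorithm}
\medskip

We claim that whenever the loop condition is tested, $z\in A_i$ and $x=\beta_i(u,z)\le\delta(u,v)$. This holds at the start. When it holds, \eqref{eq:concat} gives
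\begin{equation}\label{eq:step}
 \beta_{i+1}(v,z)\le\max\{\delta(v,u),\beta_i(u,z)\}=\delta(u,v).
\end{equation}
If $z\notin B_i(v)$, then $\piv_i(v)$ exists and precedes $z$ in the order. Hence $\beta_{i+1}(v,\piv_i(v))\le\delta(u,v)$, and the claim is preserved.

Since $B_{k-1}(v)=A_{k-1}$, the loop stops with $i\le k-1$. At that point $\hat\beta\le\delta(u,v)$ by the claim and~\eqref{eq:step}, while $\hat\beta\ge\beta_{2i+1}(u,v)\ge\beta_h(u,v)$ by~\eqref{eq:concat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $q_0=16hp$ and $\gamma=(n/q)^{1/k}$. We perform $R=\lceil3\log_2n\rceil$ independent rounds. In each round we draw a coloring and apply Lemma~\ref{lem:TZ} to each of its samples. Every vertex stores its color and its $q$ labels, unless these labels together have more than $32kq\gamma$ entries. In that case the vertex \emph{abstains} and stores nothing for this round. By Markov's inequality, a given vertex abstains with probability at most $1/8$. The final label of a vertex thus has size
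\[
 O(Rkq\gamma)=O(kq^{1-1/k}n^{1/k}\log n)=O(k^2p^{1-1/k}n^{1/k}\log n).
\]

Given $s\ne t$, we compute $\hat\beta$ in the sample $T(s,t)$ of every round in which neither vertex abstains. We return $h$ times the largest value found, or $0$ if there is none. This takes time $O(k\log n)$, and the output is at most $h\cdot\delta(s,t)$.

It remains to show that the output is at least $\delta(s,t)$, which we may assume is positive. Let $r$ be the largest value taken by $\delta$ that satisfies $hr<\delta(s,t)$. It exists and is finite, since $\delta$ takes finitely many values and one of them is $0$. Let $F$ be the set given by Lemma~\ref{lem:triangle} for $r_1=\dots=r_h=r$. By~\eqref{eq:sample}, the sample $T(s,t)$ meets $F$ with probability at most $4|F|/q_0\le1/4$. So in each round, with probability at least $1/2$, the sample misses $F$ and neither $s$ nor $t$ abstains.

In such a round, every sequence of $h$ steps from $s$ to $t$ inside the sample has a step whose $\delta$-value exceeds $r$. By the choice of $r$, this value is at least $\delta(s,t)/h$. Therefore $h\hat\beta\ge h\beta_h(s,t)\ge\delta(s,t)$.

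A given pair has no such round with probability at most $n^{-3}$. All pairs are thus answered correctly with probability at least $1-1/n$, and again we can check this and repeat. The functions $\beta_i$ are computed by dynamic programming, so the expected time is polynomial.
\end{proof}

\paragraph{Remark:}
Two known lower bounds apply to these oracles. First, take any graph $G_0$ and add $p-1$ vertices, each joined to all of $G_0$ by edges of length $0$. Among $p$ internally disjoint paths between two vertices of $G_0$, one avoids the new vertices. It follows that their multipath distance equals their distance in $G_0$. For $p\le n/2$, the lower bound of~\cite{TZ05} therefore shows that stretch less than $2k+1$ requires $\Omega(n^{1+1/k})$ bits, assuming the girth conjecture. Second, an oracle with finite stretch decides whether $p$ disjoint paths exist. For $p$ up to a constant fraction of $n$, this requires $\Omega(pn)$ bits~\cite{PSY22}.

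\section{Multipath Spanners}\label{sec:spanners}

We again write $h=2k-1$. A \emph{detour} for an edge $e=uv$ in a subgraph $H\not\ni e$ is a $u$--$v$ path in $H$ with at most $h$ edges. Let $\nu_H(e)$ be the largest total weight that can be assigned to the detours so that each vertex other than $u,v$ lies on detours of total weight at most $1$. Since $G$ is simple, every detour has an internal vertex, and $\nu_H(e)$ is finite. Algorithm~\ref{alg:greedy} is a fractional version of the hop-based greedy algorithm of Dinitz and Robelle~\cite{DR20}.

\medskip
\begin{algorithm}[H]
\caption{Greedy multipath spanner with parameter $f\ge1$.}\label{alg:greedy}
$H\leftarrow(V,\emptyset)$\;
\ForEach{$e\in E$ in nondecreasing order of length}{
 \lIf{$\nu_H(e)\le f$}{add $e$ to $H$}
}
\Return $H$\;
\end{algorithm}
\medskip

By duality, $\nu_H(e)$ is the least total of nonnegative weights on $V\setminus\{u,v\}$ that give every detour weight at least $1$. A lightest detour can be found by $h$ rounds of the Bellman--Ford algorithm, so the ellipsoid method computes $\nu_H(e)$ in polynomial time.

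The stretch guarantee holds in every network that contains $G$.

\begin{theorem}\label{thm:general}
The output $H$ of Algorithm~\ref{alg:greedy} has $O(f^{1-1/k}n^{1+1/k})$ edges. Let $N'$ be any network obtained from $G$ by adding vertices and arcs and assigning positive integer capacities, and let $N$ be obtained from $N'$ by deleting the edges of $G$ that are not in $H$. Then $\delta_N(s,t)\le\alpha\cdot\delta_{N'}(s,t)$ for all $s,t$, where $\alpha=h$ if $f\ge h(p-1)$, and $\alpha=(1+\veps)h$ if $f\ge2(p-1)/\veps$.
\end{theorem}
\begin{proof}
We begin with the size, following the sampling argument of Bodwin and Patel~\cite{BP19} with fractional cuts in place of fault sets. If $n<4f$ the bound is trivial. Otherwise let $m=\lfloor n/(2f)\rfloor$, so that $m\ge2$ and $m\ge n/(4f)$, and let $T$ be a uniformly random set of $m$ vertices.

Each edge $e=uv$ of $H$ has dual weights $\xi_e$ on $V\setminus\{u,v\}$, of total at most $f$, that give weight at least $1$ to every detour present when $e$ was added. Call $e$ \emph{retained} if $u,v\in T$ and $\xi_e(T\setminus\{u,v\})<1$. The first condition holds with probability at least $m^2/(2n^2)$. Given that it holds, the expectation of $\xi_e(T\setminus\{u,v\})$ is at most $fm/n\le1/2$. So $e$ is retained with probability at least $m^2/(4n^2)$.

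The retained edges contain no cycle with at most $2k$ edges, because the last edge added to such a cycle would have had a detour inside $T$. By the Moore bound (see~\cite{ADDJS93}), at most $2m^{1+1/k}$ edges are retained. Taking expectations,
\[
 |E(H)|\le8n^2m^{1/k-1}\le8(4f)^{1-1/k}n^{1+1/k}.
\]

We turn to the stretch. Fix $s\ne t$ and a finite $M\le\delta_N(s,t)$, and take a layout of $N$ with $\mu(U)\ge M$. We will show that every deleted arc $e=(u,v)$ satisfies
\begin{equation}\label{eq:goal}
 |W|\le\alpha\ell_e,\qquad\text{where }W=U\cap\gap(u,v).
\end{equation}
Lemma~\ref{lem:weak} then gives $\alpha\cdot\delta_{N'}(s,t)\ge\mu(U)\ge M$, and the theorem follows since $M$ was arbitrary.

When the algorithm rejected $uv$, there was a weighting of its detours with total $\nu>f$. Choose a detour $P$ with probability proportional to its weight, and direct it from $u$ to $v$. It is a path in $N$ with at most $h$ arcs, each of length at most $\ell_e$. Any given vertex other than $u,v$ lies on $P$ with probability at most $1/\nu$. The same is true of any given arc, since every arc of a detour has an endpoint other than $u,v$. Note also that $W$ is disjoint from $I_u$ and $I_v$.

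First suppose that $f\ge2(p-1)/\veps$. A point of $W$ lies in the interval of some element of $P$ with probability at most $(p-1)/\nu\le\veps/2$. By Lemma~\ref{lem:cover}, the remaining points of $W$ have total length at most $\ell(P)\le h\ell_e$. Taking expectations gives $(1-\veps/2)|W|\le h\ell_e$, which implies~\eqref{eq:goal}.

Now suppose that $f\ge h(p-1)$, and assume for contradiction that $|W|>h\ell_e$. Put $\theta_0=b_u$. Applying Lemma~\ref{lem:points} to the length measure on $W$, we get points $\theta_1,\dots,\theta_h\in W$ with $\theta_j>\theta_{j-1}+\ell_e$ for all $j$. At most $h(p-1)<\nu$ elements have an interval containing one of these points, so some detour $u=z_0,\dots,z_g=v$, with $g\le h$, avoids all such elements.

Assume inductively that $b_{z_{j-1}}\le\theta_{j-1}$, and let $e_j$ be the $j$th arc of this detour. Then $b_{z_{j-1}}+\ell_{e_j}<\theta_j$. If $\theta_j\le a_{z_j}$ we would have $\theta_j\in I_{e_j}$, so $a_{z_j}<\theta_j$. As $\theta_j\notin I_{z_j}$, also $b_{z_j}<\theta_j$. At $j=g$ we obtain $a_v<\theta_g$, contradicting $\theta_g\in\gap(u,v)$.
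\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Run Algorithm~\ref{alg:greedy} with $f=hp$ or with $f=2p/\veps$. The hypothesis of Theorem~\ref{thm:general} then holds for every number of paths up to $p$. Vertex-disjoint and edge-disjoint paths are two choices of capacities. For a linkage between $X$ and $Y$, use unit capacities, add zero-length arcs from a new source to $X$ and from $Y$ to a new sink, and send $|X|$ units of flow.
\end{proof}

The matching lower bound uses the construction that Bodwin, Dinitz, Parter, and Vassilevska Williams~\cite{BDPV18} gave for fault-tolerant spanners.

\begin{theorem}\label{thm:lower}
Fix $k$, assume the girth conjecture, and let $p\le n/2$. There is an $n$-vertex graph in which any subgraph that preserves all linkages of size at most $p$ with stretch less than $2k+1$ has $\Omega(p^{1-1/k}n^{1+1/k})$ edges.
\end{theorem}
\begin{proof}
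Let $r=\lceil p/2\rceil$, and let $G_0$ have $\lfloor n/r\rfloor$ vertices, girth at least $2k+2$, and $\Omega((n/r)^{1+1/k})$ edges. Replace each vertex by $r$ copies and each edge by a complete bipartite graph with unit lengths, and pad with isolated vertices. The result has the claimed number of edges, so it suffices to show that every edge $uv$ is needed.

Let $F$ consist of the $2r-2\le p-1$ other copies of $u$ and of $v$. In a linkage between $F\cup\{u\}$ and $F\cup\{v\}$, each vertex of $F$ is a path by itself, and the remaining path joins $u$ to $v$ while avoiding $F$. The edge $uv$ is such a path, of length $1$. Any other such path projects to a walk in $G_0$ that joins the ends of an edge without using that edge, so it has length at least $2k+1$.
\end{proof}

\section{Conclusions and Future Work}

We have shown that the total length of $p$ vertex-disjoint paths, although far from a metric, has oracles and labels with stretch $2k-1$ and size close to that needed for a single path, up to a factor $p^{1-1/k}$. The main tool is a layout of the dual on a line, which confines the failures of the triangle inequality to sets small enough for random samples to avoid. The same tool gives spanners whose dependence on $p$ is optimal for linkages.

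Two questions remain. For queries between two vertices, the lower bounds give only $\Omega(n^{1+1/k}+pn)$, and we do not know whether the product $p^{1-1/k}n^{1+1/k}$ is necessary. In addition, our oracles report a length but not the paths that attain it. A path-reporting version would be a natural next step towards the compact multipath routing schemes sought in~\cite{GGV11}.

\end{document}
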